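\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IPC}{\mathbf{IPC}}
\newcommand{\KP}{\mathbf{KP}}
\newcommand{\ND}{\mathbf{ND}}
\newcommand{\ML}{\mathbf{ML}}
\newcommand{\team}{\operatorname{team}}
\newcommand{\type}{\operatorname{type}}
\newcommand{\fal}{\operatorname{fal}}
\newcommand{\Sub}{\mathit{Sub}}
\newcommand{\Miss}{\mathit{Miss}}
\newcommand{\Dep}{\mathit{Dep}}
\newcommand{\Eq}{\mathit{Eq}}
\newcommand{\Suc}{\mathit{Suc}}
\newcommand{\SMC}{\mathit{SMC}}

\title{Small Model Constructions and Exact Complexity\\ for the Kreisel--Putnam Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

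\begin{abstract}
The Kreisel--Putnam logic $\KP$ is one of the oldest extensions of intuitionistic logic with the disjunction property. It has been known to be decidable since 1970, but its complexity has remained undetermined. We prove that theoremhood in $\KP$ is co-2NEXP-complete, and so lies outside PSPACE. We also classify Maksimova's weakenings of $\KP$. Each $\ND_k$ with $k\ge2$ is co-NEXP-complete, and their union $\ND$ is complete for alternating exponential time with polynomially many alternations. The upper bounds come from countermodels assembled out of blocks, resembling those that Rozplokhas introduced for deontic logics. Each lower bound holds for all stronger logics contained in Medvedev's logic.
\end{abstract}

\section{Introduction}

\L ukasiewicz conjectured that intuitionistic logic $\IPC$ has no consistent proper extension with the disjunction property. Kreisel and Putnam~\cite{KP} refuted this with the logic $\KP$, obtained by adding the axiom
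\[
(\neg p\to q\vee r)\to(\neg p\to q)\vee(\neg p\to r).
\]
Restricting the axiom to $k$ negated disjuncts gives the logics $\ND_k$, whose union is the logic $\ND$ studied by Maksimova~\cite{Maksimova}. The logic $\ND_2$ is also known as the weak Kreisel--Putnam logic. All of them are contained in Medvedev's logic of finite problems $\ML$~\cite{Medvedev}.

The same axioms appear in the neighbouring field of team semantics. Adding double negation elimination for atoms to any logic between $\ND$ and $\ML$ yields inquisitive logic~\cite{CR}, and the Kreisel--Putnam axiom is used in axiomatizing propositional logics of dependence~\cite{YV}. In those systems a variable is evaluated pointwise on a set of classical assignments. In $\KP$ a variable may denote any persistent property, and this freedom is the source of our main lower bound.

Gabbay~\cite{Gabbay} proved that $\KP$ has the finite model property and is decidable. Statman~\cite{Statman} proved that $\IPC$ is PSPACE-complete, and Chagrov extended PSPACE-hardness to all consistent extensions with the disjunction property (see~\cite[Ch.~18]{CZ}). Higher lower bounds are known for related team logics. Validity in propositional dependence logic is NEXP-complete~\cite{Virtema}, and propositional team logic is complete for alternating exponential time with polynomially many alternations~\cite{HKVV}. These results use connectives that the intuitionistic language lacks, and both classes lie within EXPSPACE. To the best of our knowledge, matching bounds were not known for any of $\KP$, $\ND$ and $\ND_k$.

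A method for treating a family of logics at once was proposed by Rozplokhas~\cite{Roz} for \AA qvist's deontic logics. He selects worlds from a countermodel, copies some of them, and replaces the original relation by one assembled from simple blocks. A short list of conditions ensures that each new world agrees with its prototype. Some blocks are shared by the whole model (\emph{clouds}), and others belong to a single falsifying world (\emph{orbits}).

In this paper we give similar constructions for the Kreisel--Putnam family, presented in his format and terminology. A shared cloud suffices for $\ND_k$ and $\ND$. For $\KP$ each falsifying world receives its own orbit, which is a copy of a Medvedev frame. We use the constructions in two ways.

\textbf{Finite frames and upper bounds.} We obtain uniform characterizations by finite frames with explicit size bounds, and a decision procedure for each logic. The finite model property is included to keep the paper self-contained, and we do not claim it as new.

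\textbf{Exact complexity.} We prove that all three procedures are optimal (Fig.~\ref{fig:main}). The main result is the lower bound for $\KP$. An orbit has one world for each non-empty set of assignments, and we use these worlds as doubly exponentially many memory cells.

\begin{figure}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Logic & Finite frames & Countermodel size & Complete for\\
\hline
$\ND_k$, $2\le k<\omega$ & $k$-rich & $2^{O(kn+n\log n)}$ & co-NEXP\\
$\ND$ & $\omega$-rich & $2^{2^{O(n)}}$ & AEXP(poly)\\
$\KP$ & principal & $2^{2^{O(n)}}$ & co-2NEXP\\
\hline
\end{tabular}
\caption{Summary of the results; $n$ is the number of subformulas.}
\label{fig:main}
\end{figure}

\section{Preliminaries}

Formulas are built from variables and $\bot$ using $\wedge$, $\vee$ and $\to$, with $\neg A=A\to\bot$ and $\top=\neg\bot$. A \emph{logic} is a set of formulas that contains $\IPC$ and is closed under modus ponens and substitution.

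\begin{definition}
$\KP$ is the least logic containing the axiom displayed above. For $2\le k<\omega$, $\ND_k$ is the least logic containing
\[
\Bigl(\neg p\to\bigvee_{i=1}^k\neg q_i\Bigr)\to\bigvee_{i=1}^k(\neg p\to\neg q_i).
\]
$\ND$, also written $\ND_\omega$, is the least logic containing all these formulas.
\end{definition}

Iterating the Kreisel--Putnam axiom shows that $\ND\subseteq\KP$, and identifying variables shows that $\ND_2\subseteq\ND_k$.

A \emph{frame} is a partial order. A \emph{model} is a frame with a persistent valuation, and satisfaction is the usual intuitionistic one. In a finite frame, $\max(x)$ is the set of maximal worlds $y\ge x$. Maximal worlds evaluate formulas classically, and $x\models\neg A$ iff no world in $\max(x)$ satisfies $A$.

\begin{definition}[Frame conditions]
Let $2\le k\le\omega$. A finite frame is
\begin{itemize}
\item \emph{$k$-rich} if for every $x$ and every non-empty $E\subseteq\max(x)$ with $|E|\le k$ there is $y\ge x$ with $\max(y)=E$;
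\item \emph{principal} if for every $x$ and every non-empty $E\subseteq\max(x)$ the set $\{y\ge x\mid\max(y)\subseteq E\}$ has a least element, denoted $x|E$.
\end{itemize}
\end{definition}

Every world of $E$ belongs to the latter set, so $\max(x|E)=E$. Hence principal frames are $\omega$-rich.

\begin{lemma}\label{lem:sound}
Every $k$-rich frame validates $\ND_k$, and every principal frame validates $\KP$.
\end{lemma}
\begin{proof}
Suppose that the frame is $j$-rich and $x\not\models\neg p\to\neg q_i$ for $i=1,\dots,j$. For each $i$ some $e_i\in\max(x)$ satisfies $\neg p$ and $q_i$. A world $y\ge x$ with $\max(y)=\{e_1,\dots,e_j\}$ satisfies $\neg p$ and none of the $\neg q_i$. So $x$ refutes the premise of the axiom of $\ND_j$.

Suppose that the frame is principal and $x\models\neg p\to q\vee r$. Let $E$ consist of the worlds in $\max(x)$ that refute $p$. If $E=\emptyset$, then $x\models\neg p\to q$ vacuously. Otherwise $x|E$ is the least world above $x$ satisfying $\neg p$. It satisfies $q$ or $r$, so $x$ satisfies $\neg p\to q$ or $\neg p\to r$.
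\end{proof}

The \emph{Medvedev frame} over a finite non-empty set consists of its non-empty subsets, ordered by $\supseteq$. The logic $\ML$ consists of the formulas valid in all Medvedev frames. These frames are principal, so $\KP\subseteq\ML$.

NEXP and 2NEXP denote nondeterministic time $2^{\mathrm{poly}}$ and $2^{2^{\mathrm{poly}}}$. AEXP(poly) denotes alternating time $2^{\mathrm{poly}}$ with polynomially many alternations; it is closed under complement. Hardness refers to polynomial-time many-one reductions.

\section{Small Model Constructions}

Throughout this section $L$ is $\KP$ or some $\ND_k$ with $2\le k\le\omega$, and $\varphi$ is a formula. Let $\Sub$ be the set of subformulas of $\varphi$ and $n=|\Sub|$. An \emph{assignment} is a classical assignment to the variables of $\varphi$. There are at most $2^n$ of them.

We select worlds from the canonical model of $L$ in the variables of $\varphi$ (see~\cite[Ch.~5]{CZ}). Its worlds are the consistent prime $L$-theories in these variables, ordered by inclusion, and $x\models A$ iff $A\in x$. If $\varphi\notin L$, we fix a world $x_0$ with $\varphi\notin x_0$.

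The formulas true under an assignment $e$ form a world, which we also call $e$. For a canonical world $x$ put
\[
\team(x)=\{e\mid x\subseteq e\},\qquad \type(x)=x\cap\Sub .
\]
Teams are non-empty by Glivenko's theorem. Consequently $\neg A\in x$ iff no member of $\team(x)$ satisfies $A$. For a set $E$ of assignments, let $\nu_E$ be the negation of a formula that is true exactly outside $E$. Then $\nu_E\in x$ iff $\team(x)\subseteq E$.

\begin{lemma}\label{lem:restrict}
Let $x$ be a canonical world and $\emptyset\ne E\subseteq\team(x)$.
\begin{enumerate}[label=(\alph*)]
\item If $L=\ND_k$ and $|E|\le k$, some world $y\supseteq x$ has team $E$.
\item If $L=\KP$, there is a least world $y\supseteq x$ with $\team(y)\subseteq E$. We denote it by $x|E$. Its team is $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Write $E=\{e_1,\dots,e_j\}$, with repetitions if necessary, so that $L$ contains the axiom of $\ND_j$. Let $B_i$ be the negation of a formula true exactly under $e_i$. The formula $\nu_E\to B_i$ is false under $e_i$, so it is not in $x$. By the axiom and primeness, $\nu_E\to\bigvee_iB_i\notin x$. Hence some $y\supseteq x$ contains $\nu_E$ and none of the $B_i$. Its team is $E$.

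(b) Let $y=\{A\mid\nu_E\to A\in x\}$. This is the least theory containing $x$ and $\nu_E$. It is prime by the axiom of $\KP$ and the primeness of $x$. It is contained in every $e\in E$, so it is consistent and its team is $E$. Any world above $x$ with team inside $E$ contains $\nu_E$, and therefore contains $y$.
\end{proof}

From each selected world we keep only its team and its type.

\begin{definition}[Profiles]
A set $t\subseteq\Sub$ is a \emph{type} if $\bot\notin t$ and the following hold for formulas in $\Sub$:
\begin{itemize}
\item $A\wedge B\in t$ iff $A\in t$ and $B\in t$;
\item $A\vee B\in t$ iff $A\in t$ or $B\in t$;
\item if $A\to B\in t$ and $A\in t$, then $B\in t$;
\item if $B\in t$, then $A\to B\in t$.
\end{itemize}
A \emph{defect} of $t$ is an implication $A\to B\in\Sub\setminus t$ with $A\notin t$. A \emph{profile} is a pair $(E,t)$, where $E$ is a non-empty set of assignments and $t$ is a type contained in $\type(e)$ for every $e\in E$.
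\end{definition}

Every canonical world $x$ has the profile $(\team(x),\type(x))$. We write $\hat e$ for the profile $(\{e\},\type(e))$, which has no defects. For each defect $d=A\to B$ of $\type(x)$ we fix a \emph{falsifying world} $\fal(x,d)\supseteq x$ that contains $A$ and omits $B$. Its type strictly extends $\type(x)$.

\begin{definition}[Rearrangement]
A \emph{profiled frame} is a finite frame in which every world $u$ carries a profile $(\team(u),\type(u))$. A variable is declared true at $u$ iff it belongs to $\type(u)$. A profiled frame \emph{rearranges} the canonical model if every world carries the profile of some canonical world, called its \emph{prototype}.
\end{definition}

The next theorem plays the role of the rearrangement conditions in~\cite{Roz}. We state it for all profiled frames, since Sec.~\ref{sec:upper} needs it without prototypes.

\begin{theorem}\label{thm:conditions}
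Suppose that a profiled frame satisfies the following conditions.
\begin{enumerate}[label=(\roman*)]
\item $\varphi\notin\type(u)$ for some $u$.
\item If $u\le v$, then $\team(u)\supseteq\team(v)$ and $\type(u)\subseteq\type(v)$.
\item For every defect $A\to B$ of $\type(u)$ there is $v\ge u$ with $A\in\type(v)$ and $B\notin\type(v)$.
\item There is exactly one maximal world for each assignment $e$, and there are no others. This world carries the profile $\hat e$ and lies above every $u$ with $e\in\team(u)$.
\end{enumerate}
Then it is a countermodel for $\varphi$, and $\max(u)$ consists of the maximal worlds of the assignments in $\team(u)$.
\end{theorem}
\begin{proof}
The valuation is persistent by (ii). We show by induction on $C\in\Sub$ that $u\models C$ iff $C\in\type(u)$. Only the case $C=A\to B$ does not follow at once from the definitions.

If $C\in\type(u)$ and $v\ge u$ satisfies $A$, then $\type(v)$ contains $C$ and $A$. Hence it contains $B$, and $v\models B$. If $C\notin\type(u)$, then $B\notin\type(u)$. Either $A\in\type(u)$ and $u$ itself refutes $C$, or $C$ is a defect and (iii) applies.

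Now (i) gives a world refuting $\varphi$. The last claim follows from (ii) and (iv).
\end{proof}

We identify the maximal worlds with their assignments, so that the frame conditions can be checked on teams. Our constructions use two kinds of blocks.

\begin{definition}[Blocks]
Write $(E,t)\sqsubseteq(E',t')$ if $E\supseteq E'$ and $t\subseteq t'$.
\begin{itemize}
\item $\mathit{Cloud}_k$ is the set of profiles of canonical worlds whose teams have at most $k$ members, ordered by $\sqsubseteq$.
\item For $L=\KP$, $\mathit{Orbit}(x)$ is the Medvedev frame over $\team(x)$, in which the world $E$ has the prototype $x|E$.
\end{itemize}
\end{definition}

\subsection{Small Model Construction for Logics $\ND_k$ and $\ND$}

Richness asks only for the existence of a world with a given team. One cloud can therefore serve the whole model.

\begin{lemma}\label{lem:order}
Any set of profiles that contains all $\hat e$, ordered by $\sqsubseteq$, satisfies conditions (ii) and (iv).
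\end{lemma}
\begin{proof}
Condition (ii) is the definition of $\sqsubseteq$. A profile $(E,t)$ lies below $\hat e$ for every $e\in E$, and $E\ne\emptyset$. A profile above $\hat e$ has team $\{e\}$, and its type both contains and is contained in $\type(e)$. So it equals $\hat e$.
\end{proof}

\begin{definition}[Small Model Construction for $\ND_k$]
Suppose $\varphi\notin\ND_k$. Let $\mathit{Fal}$ be the least set of canonical worlds that contains $x_0$ and is closed under taking falsifying worlds. The frame $\SMC^k$ consists of $\mathit{Cloud}_k$ and the profiles of the worlds in $\mathit{Fal}$, ordered by $\sqsubseteq$.
\end{definition}

\begin{theorem}\label{thm:smcnd}
If $\varphi\notin\ND_k$, then $\SMC^k$ is a $k$-rich countermodel for $\varphi$. It has at most $2^{(k+1)n}+(n+1)^n$ worlds if $k<\omega$, and at most $2^{2^n+n}$ worlds if $k=\omega$.
\end{theorem}
\begin{proof}
We apply Th.~\ref{thm:conditions}. The profile of $x_0$ gives (i), and Lem.~\ref{lem:order} gives (ii) and (iv). Condition (iii) holds because $\mathit{Fal}$ is closed under taking falsifying worlds, and so is the set of worlds with teams of size at most $k$. The frame is $k$-rich by Lem.~\ref{lem:restrict}(a).

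Each passage to a falsifying world enlarges the type. So every member of $\mathit{Fal}$ is reached from $x_0$ through at most $n$ defects, and $|\mathit{Fal}|\le(n+1)^n$. For finite $k$ the cloud involves at most $2^{kn}$ teams and $2^n$ types. The bound for $k=\omega$ counts all profiles.
\end{proof}

\subsection{Small Model Construction for Logic $\KP$}

For $\KP$ we must preserve \emph{least} worlds. The order $\sqsubseteq$ need not do this, because a profile with team $E$ may lie above the profile of $x$ without lying above that of $x|E$. We therefore give each falsifying world its own orbit and arrange the orbits in a tree.

\begin{definition}[Small Model Construction for $\KP$]
Suppose $\varphi\notin\KP$. A \emph{label} is a sequence $l=(x_0,\dots,x_j)$ starting at the fixed world $x_0$, in which each $x_{i+1}$ equals $\fal(x_i|E,d)$ for some non-empty $E\subseteq\team(x_i)$ and some defect $d$ of $\type(x_i|E)$. Write $x_l$ for the last member of $l$.

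The frame $\SMC^{\KP}$ has a copy of $\mathit{Orbit}(x_l)$ for each label $l$, whose worlds are written $(l,E)$. It also has one maximal world $\hat e$, with prototype $e$, for each assignment $e$. The order is given by
\begin{align*}
(l,E)\le(l',E')&\iff l\text{ is a prefix of }l'\text{ and }E\supseteq E',\\
(l,E)\le\hat e&\iff e\in E.
\end{align*}
\end{definition}

\begin{theorem}\label{thm:smckp}
If $\varphi\notin\KP$, then $\SMC^{\KP}$ is a principal countermodel for $\varphi$. It has $2^{2^{O(n)}}$ worlds, of which at most $2^n$ are maximal.
\end{theorem}
\begin{proof}
Types increase strictly along a label, so $j\le n$. Each label has at most $n2^{2^n}$ one-step extensions, and each orbit has fewer than $2^{2^n}$ worlds. The number of worlds is thus at most $2^n+2^{2^n}(n2^{2^n}+1)^n$.

We check the conditions of Th.~\ref{thm:conditions}. Since $x|\team(x)=x$, the world $((x_0),\team(x_0))$ has prototype $x_0$, which gives (i).

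For (ii), let $(l,E)\le(l',E')$. Then $x_l\subseteq x_{l'}\subseteq x_{l'}|E'$, and the last world has team $E'\subseteq E$. By Lem.~\ref{lem:restrict}(b), $x_l|E\subseteq x_{l'}|E'$. Also $x_l|E\subseteq e$ for every $e\in E$.

For (iii), let $d$ be a defect at $(l,E)$. Put $y=\fal(x_l|E,d)$ and extend $l$ by $y$ to a label $l'$. The world $(l',\team(y))$ lies above $(l,E)$ and has prototype $y$. Condition (iv) holds by construction.

Finally, let $\emptyset\ne F\subseteq E$. A world above $(l,E)$ with team inside $F$ is either some $\hat e$ with $e\in F$, or some $(l',E')$ with $l$ a prefix of $l'$ and $E'\subseteq F$. The least of these worlds is $(l,F)$. At a maximal world the condition is trivial, so the frame is principal.
\end{proof}

\begin{remark}
Selecting finitely many worlds from a countermodel is also the basis of Gabbay's decidability proof~\cite{Gabbay}. The block form makes the size bound explicit. It also separates $\KP$ from $\ND$: within an orbit, each team determines exactly one world. Sec.~\ref{sec:lowkp} exploits this uniqueness.
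\end{remark}

\section{Applications}

We now derive finite semantics and decision procedures from the constructions.

\subsection{Semantical characterizations}

\begin{theorem}\label{thm:frames}
For $2\le k\le\omega$, a formula belongs to $\ND_k$ iff it is valid in all finite $k$-rich frames. A formula belongs to $\KP$ iff it is valid in all finite principal frames.
\end{theorem}
\begin{proof}
Combine Lem.~\ref{lem:sound} with Th.~\ref{thm:smcnd} and Th.~\ref{thm:smckp}.
\end{proof}

\subsection{Upper complexity bounds}\label{sec:upper}

For $\ND_k$ and $\KP$ it is enough to guess a countermodel. For $\ND$ we can do better by exploring the cloud one branch at a time. Teams may shrink exponentially many times along a branch, but types grow at most $n$ times. The following definition, by downward recursion on $|t|$, recurses only when the type grows.

\begin{definition}
A profile $(E,t)$ is \emph{repairable} if for every defect $A\to B$ of $t$ there is a good profile $(E',t')\sqsupseteq(E,t)$ with $A\in t'$ and $B\notin t'$.

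It is \emph{good} if it is repairable and, for every non-empty $E'\subseteq E$, either $(E',t)$ is repairable or $(E',t')$ is good for some $t'\supsetneq t$.
\end{definition}

\begin{lemma}\label{lem:good}
$\varphi\notin\ND$ iff some good profile $(E,t)$ has $\varphi\notin t$.
\end{lemma}
\begin{proof}
We first show that every profile $(E,t)$ of a canonical world of $\ND$ is good, by downward induction on $|t|$. All such profiles with type $t$ are repairable, because falsifying worlds have larger types. For non-empty $E'\subseteq E$, Lem.~\ref{lem:restrict}(a) gives a canonical profile $(E',t')$ with $t'\supseteq t$. It is repairable if $t'=t$, and good by induction otherwise. Applying this to $x_0$ proves one direction.

Conversely, order the good profiles by $\sqsubseteq$. Every $\hat e$ is good, since it has no defects and its team is a singleton. So Lem.~\ref{lem:order} and Th.~\ref{thm:conditions} give a countermodel for $\varphi$. Let $(E,t)$ be good and $\emptyset\ne E'\subseteq E$. If $(E',t)$ is repairable, then it is good, because subsets of $E'$ are subsets of $E$. Otherwise $(E',t')$ is good for some $t'\supsetneq t$. Thus the frame is $\omega$-rich, and $\varphi\notin\ND$ by Lem.~\ref{lem:sound}.
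\end{proof}

\begin{theorem}\label{thm:upper}
Theoremhood is in co-NEXP for $\ND_k$ with $2\le k<\omega$, in AEXP(poly) for $\ND$, and in co-2NEXP for $\KP$.
\end{theorem}
\begin{proof}
For $\ND_k$, guess a countermodel within the bound of Th.~\ref{thm:smcnd}. For fixed $k$, both $k$-richness and the failure of $\varphi$ can be checked in time polynomial in its size and in $n$.

For $\KP$, guess a countermodel within the bounds of Th.~\ref{thm:smckp}. There are at most $2^{2^n}$ sets of maximal worlds, so we can check in doubly exponential time that the frame is principal.

For $\ND$, guess a profile omitting $\varphi$ and evaluate the definition of goodness on an alternating machine. Between two recursive calls the machine alternates a constant number of times and handles objects of size $2^{O(n)}$. Every recursive call enlarges the type, so the depth is at most $n+1$. Correctness is Lem.~\ref{lem:good}.
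\end{proof}

\section{Matching Lower Bounds}

Each reduction below produces a formula that either belongs to the logic under consideration or fails in a Medvedev frame. It therefore applies to every logic in between.

We describe formulas by \emph{circuits}, that is, by lists of definitions $z_i:=D_i$ for $1\le i\le r$. Here the $z_i$ are fresh variables, and $D_i$ may contain $z_1,\dots,z_{i-1}$. Let $A_i$ be the result of unfolding $z_i$. The following device is familiar from~\cite{Statman}.

\begin{lemma}\label{lem:sharing}
For every logic $L$, we have $A_r\in L$ iff $\bigwedge_i(z_i\leftrightarrow D_i)\to z_r\in L$.
\end{lemma}
\begin{proof}
In $\IPC$ the conjunction implies $z_i\leftrightarrow A_i$ for each $i$, which gives one direction. For the other, substitute $A_i$ for each $z_i$.
\end{proof}

So it suffices to construct circuits in polynomial time. We next recall the team semantics of inquisitive logic~\cite{CR}. Write $[C]$ for $\neg\neg C$.

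\begin{definition}[Support]
Fix a finite set $Z$ of variables. \emph{Team formulas} are built with $\wedge$, $\vee$ and $\to$ from formulas $[C]$, where $C$ uses only variables in $Z$. A set $X$ of assignments to $Z$ \emph{supports}
\begin{itemize}
\item $[C]$ if every member of $X$ satisfies $C$ classically;
\item $A\wedge B$ if it supports both, and $A\vee B$ if it supports at least one;
\item $A\to B$ if every $Y\subseteq X$ that supports $A$ supports $B$.
\end{itemize}
Empty conjunctions and disjunctions are read as $[\top]$ and $[\bot]$.
\end{definition}

By induction, support passes to subsets, and $\emptyset$ supports every team formula. Hence $X$ supports $[C]\to A$ iff the set of its members satisfying $C$ supports $A$. In a finite model, let $\team_Z(x)$ be the set of assignments to $Z$ realized in $\max(x)$.

\begin{lemma}\label{lem:team}
In a model on an $\omega$-rich frame, a world $x$ satisfies a team formula iff $\team_Z(x)$ supports it.
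\end{lemma}
\begin{proof}
Use induction on the formula. A world satisfies $[C]$ iff all maximal worlds above it satisfy $C$. For implication, $\omega$-richness shows that the teams of the worlds above $x$ are exactly the non-empty subsets of $\team_Z(x)$.
\end{proof}

The \emph{standard model} over a non-empty set $S$ of assignments is the Medvedev frame over $S$, with $z\in Z$ true at $X$ iff all members of $X$ make $z$ true. In it, $\team_Z(X)=X$.

We use the following team formulas, all of which have circuits of linear size. Put $?z=[z]\vee[\neg z]$ and
\begin{align*}
\Dep(z_1,\dots,z_j;y)&=({?z_1}\wedge\dots\wedge{?z_j})\to{?y},\\
\Miss(C;)&=[\neg C],\\
\Miss(C;\bar z,z)&=\bigl([z]\to\Miss(C;\bar z)\bigr)\vee\bigl([\neg z]\to\Miss(C;\bar z)\bigr).
\end{align*}
A set $X$ supports $\Dep(\bar z;y)$ iff any two of its members that agree on $\bar z$ agree on $y$. By induction on the length of $\bar z$, it supports $\Miss(C;\bar z)$ iff some assignment to $\bar z$ occurs in no member of $X$ that satisfies $C$. We write $z^1=z$ and $z^0=\neg z$.

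\subsection{Lower Bound for Logics $\ND_k$}

A \emph{dependency quantified Boolean formula} has the form
\[
\forall\bar z\;\exists y_1(\bar z_1)\cdots\exists y_m(\bar z_m)\;C,
\]
where each $\bar z_i$ is a sublist of $\bar z$. It is true if the $y_i$ can be chosen as functions of the respective $\bar z_i$ so that $C$ holds for all values of $\bar z$. Deciding truth is NEXP-complete~\cite{PRA}. Virtema~\cite{Virtema} used this problem in a similar way for dependence logic.

\begin{theorem}\label{thm:lownd2}
Every logic between $\ND_2$ and $\ML$ is co-NEXP-hard.
\end{theorem}
\begin{proof}
Let $Z$ consist of $\bar z$ and the $y_i$, and put
\[
\varphi=\Bigl([C]\wedge\bigwedge_i\Dep(\bar z_i;y_i)\Bigr)\to\Miss(\top;\bar z).
\]
Suppose that the instance is true. Let $S$ contain, for each value of $\bar z$, its extension by the witnessing functions. Then $S$ supports the premise of $\varphi$ and not its conclusion. By Lem.~\ref{lem:team}, the standard model over $S$ refutes $\varphi$, so $\varphi\notin\ML$.

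Suppose that $\varphi\notin\ND_2$. By Th.~\ref{thm:frames}, some world $x$ of a $2$-rich model satisfies the premise and refutes the conclusion. In any finite model, a world refuting $\Miss(\top;\bar z)$ has all values of $\bar z$ in its team. This follows by induction on the length of $\bar z$: such a world has one successor satisfying $[z]$ and one satisfying $[\neg z]$ for the last variable $z$, and both refute the shorter formula.

If $e,e'\in\max(x)$ agree on $\bar z_i$, take $w\ge x$ with $\max(w)=\{e,e'\}$. This world satisfies $?z$ for all $z$ in $\bar z_i$, and hence satisfies $?y_i$. So $e$ and $e'$ agree on $y_i$. Thus $\team_Z(x)$ defines each $y_i$ as a total function of $\bar z_i$. All its members satisfy $C$, so the instance is true.
\end{proof}

\subsection{Lower Bound for Logic $\ND$}

Second-order Boolean logic quantifies over Boolean functions, including nullary ones. Truth of its sentences is AEXP(poly)-complete~\cite{Lueck,HKLV}. We may take the input to be
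\[
\forall f_1\exists f_2\cdots\forall f_{m-1}\exists f_m\,\psi,
\qquad\text{equivalently}\qquad
\neg\exists f_1\,\neg\exists f_2\cdots\neg\exists f_m\,\psi,
\]
where $\psi$ is quantifier-free and in negation normal form, and all arguments of functions are nullary symbols. This form is reached in polynomial time by prenexing, naming nested terms by fresh nullary symbols, and adding dummy quantifiers. We represent functions by teams, as is done in~\cite{HKVV}.

\begin{theorem}\label{thm:lownd}
Every logic between $\ND$ and $\ML$ is AEXP(poly)-hard.
\end{theorem}
\begin{proof}
Let $r_i$ be the arity of $f_i$. The set $Z$ consists of address variables $a_j$ for $1\le j\le\max_ir_i$, a value variable $b$, and enough further variables to write a number $i\le m$ in binary. Let $\rho_i$ be the conjunction of literals saying that this number is $i$ and that $a_j$ is false for $j>r_i$. Put $\bar a_i=(a_1,\dots,a_{r_i})$.

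\emph{Register $i$} of a set $X$ is the set of values of $(\bar a_i,b)$ in the members of $X$ that satisfy $\rho_i$. Call $X$ an \emph{$i$-position} if registers $1,\dots,i$ are graphs of total functions and registers $i+1,\dots,m$ contain all possible values.

We first express $\psi$ on $m$-positions. Translate a literal asserting $f_i(f_{h_1},\dots,f_{h_r})=c$ as
\[
\bigwedge_{j=1}^r\ \bigvee_{c'\in\{0,1\}}\bigl[(\rho_i\to a_j^{c'})\wedge(\rho_{h_j}\to b^{c'})\bigr]
\ \to\ [\rho_i\to b^c]\vee\bigvee_{j=1}^r[\neg\rho_{h_j}].
\]
Consider a subset of an $m$-position that supports the premise and none of the $[\neg\rho_{h_j}]$. It retains the single entry of each register $h_j$. So in register $i$ it retains at most the entry at address $(f_{h_1},\dots,f_{h_r})$. The subset consisting of exactly these entries is of this kind. Hence an $m$-position supports the translation iff the literal is true for its functions. Let $\Phi_m$ be $\psi$ with every literal translated. An $m$-position supports $\Phi_m$ iff its functions satisfy $\psi$.

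For $i=m,\dots,1$ define
\begin{align*}
\mathit{Fun}_i&=[\rho_i]\to\Dep(\bar a_i;b),\\
\mathit{Gap}_i&=\bigvee_{h\le i}\Miss(\rho_h;\bar a_h)\vee\bigvee_{h>i}\Miss(\rho_h;\bar a_h,b),\\
\Phi_{i-1}&=(\mathit{Fun}_i\wedge\Phi_i)\to\mathit{Gap}_i .
\end{align*}
Let $X$ be an $(i-1)$-position. A subset of $X$ is an $i$-position iff it supports $\mathit{Fun}_i$ and does not support $\mathit{Gap}_i$. Such subsets keep $f_1,\dots,f_{i-1}$ unchanged and realize every choice of $f_i$. So $X$ supports $\Phi_{i-1}$ iff no $i$-position inside $X$ supports $\Phi_i$. By downward induction, an $i$-position supports $\Phi_i$ iff its functions satisfy $\neg\exists f_{i+1}\cdots\neg\exists f_m\,\psi$.

The set $S$ of all assignments to $Z$ is a $0$-position. If the sentence is true, then $S$ and all its subsets support $\Phi_0$. Then $\Phi_0\in\ND$ by Lem.~\ref{lem:team} and Th.~\ref{thm:frames}. If the sentence is false, the standard model over $S$ refutes $\Phi_0$, so $\Phi_0\notin\ML$.
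\end{proof}

\subsection{Lower Bound for Logic $\KP$}\label{sec:lowkp}

A \emph{tiling instance} consists of a number $n$ in unary, a finite set $T$, relations $T_h,T_v\subseteq T^2$, and a tile $t_0\in T$. A \emph{tiling} assigns tiles to the cells of the square $\{0,\dots,2^{2^n}-1\}^2$. It must put $t_0$ at the origin, and horizontally and vertically consecutive cells must receive pairs in $T_h$ and $T_v$, respectively. Existence of a tiling is 2NEXP-complete, by the standard simulation of Turing machines with the input word built into the tiles (see~\cite{vEB} and~\cite[Sec.~6.1]{BGG}).

We represent a cell by a team, and a pair of cells by the union of two teams. A disjunction chooses tiles for each pair. Persistence passes these choices to the two cells. In a principal frame, all pairs involving a given cell in the same position pass their choices to the same world, where we can force them to agree.

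Let $Z=\{a_1,\dots,a_{n+1},s,b\}$. A word $u\in\{0,1\}^{2^j}$ denotes the number $\sum_iu_i2^i$, with positions counted from $0$. We identify a cell with the word of length $2^{n+1}$ whose first half is its column and whose second half is its row.

\begin{definition}
Let $u,v\in\{0,1\}^{2^j}$ with $0\le j\le n+1$. A set $X$ of assignments \emph{fits} $(u,v)$ if every $e\in X$ satisfies, for $i=\sum_{l=1}^je(a_l)2^{l-1}$,
\[
e(b)=u_i\ \text{ if }e(s)=0,\qquad e(b)=v_i\ \text{ if }e(s)=1.
\]
\end{definition}

For team formulas $A,B$ and bits $c,c'$, put
\[
A\oplus_jB=([\neg a_j]\to A)\wedge([a_j]\to B),\qquad
\lambda_{cc'}=[(\neg s\to b^c)\wedge(s\to b^{c'})].
\]
Define circuits of linear size by
\begin{align*}
\Eq_0&=\lambda_{00}\vee\lambda_{11},&
\Eq_j&=\Eq_{j-1}\oplus_j\Eq_{j-1},\\
\Suc_0&=\lambda_{01},&
\Suc_j&=(\Suc_{j-1}\oplus_j\Eq_{j-1})\vee(\lambda_{10}\oplus_j\Suc_{j-1}).
\end{align*}

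\begin{lemma}\label{lem:fit}
$X$ supports $\Eq_j$ iff it fits some pair of equal words of length $2^j$. It supports $\Suc_j$ iff it fits some pair $(u,v)$ of words of length $2^j$ with $v=u+1$.
\end{lemma}
\begin{proof}
For any length, $X$ supports $\lambda_{cc'}$ iff it fits the pair of constant words $(c\cdots c,\,c'\cdots c')$. This settles $j=0$.

For $j>0$, split the words into halves, $u=u'u''$ and $v=v'v''$. Then $X$ fits $(u,v)$ iff its members with $a_j$ false fit $(u',v')$ and its members with $a_j$ true fit $(u'',v'')$. The claim for $\Eq_j$ follows by induction. For $\Suc_j$, observe that $v=u+1$ holds in exactly two cases. Either $v'=u'+1$ and $v''=u''$, or $u'$ consists of ones, $v'$ consists of zeros, and $v''=u''+1$. These are the two disjuncts of $\Suc_j$.
\end{proof}

The table below lists four constraints $d$. Each has a relation $R_d$ on cells, a relation $T_d$ on tiles, and a team formula $G_d$.
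\begin{center}
\begin{tabular}{|c|l|c|c|}
\hline
$d$ & $(u,v)\in R_d$ iff & $T_d$ & $G_d$\\
\hline
$=$ & $u=v$ & $\{(t,t)\mid t\in T\}$ & $\Eq_{n+1}$\\
$h$ & $v$ is next to $u$ on the right & $T_h$ & $\Suc_n\oplus_{n+1}\Eq_n$\\
$v$ & $v$ is directly above $u$ & $T_v$ & $\Eq_n\oplus_{n+1}\Suc_n$\\
$o$ & both are the origin & $\{(t_0,t_0)\}$ & $\lambda_{00}$\\
\hline
\end{tabular}
\end{center}
By Lem.~\ref{lem:fit} and the splitting argument in its proof,
\begin{equation}\label{eq:fit}
X\text{ supports }G_d\iff X\text{ fits some pair in }R_d.
\end{equation}
A map $\tau$ from cells to tiles is a tiling iff $(\tau(u),\tau(v))\in T_d$ for every $d$ and every $(u,v)\in R_d$.

Take fresh variables $p_t,q_t$ for $t\in T$, and put $\bar a=(a_1,\dots,a_{n+1})$. Let $\Gamma$ be the conjunction of the formulas
\begin{align}
G_d&\to\bigvee_{(t,t')\in T_d}(p_t\wedge q_{t'})&&\text{for each }d,\label{eq:choose}\\
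p_t\wedge p_{t'}&\to\Miss(\neg s;\bar a)&&\text{for }t\ne t',\label{eq:uniqp}\\
q_t\wedge q_{t'}&\to\Miss(s;\bar a)&&\text{for }t\ne t'.\label{eq:uniqq}
\end{align}
Finally, let $\varphi=\Gamma\to\Miss(\top;\bar a,s,b)$. A circuit for $\varphi$ can be computed in polynomial time.

\begin{lemma}\label{lem:yes}
If a tiling exists, then $\varphi\notin\ML$.
\end{lemma}
\begin{proof}
Let $\tau$ be a tiling, and take the standard model over the set $S$ of all assignments to $Z$. Make $p_t$ true at $X$ iff $X$ fits some pair of cells $(u,v)$ with $\tau(u)=t$. Make $q_t$ true at $X$ iff $X$ fits some pair of cells $(u,v)$ with $\tau(v)=t$. Fitting passes to subsets, so this valuation is persistent. Team formulas are evaluated by Lem.~\ref{lem:team}.

If $X\models G_d$, then by \eqref{eq:fit} it fits some $(u,v)\in R_d$. So it satisfies $p_{\tau(u)}\wedge q_{\tau(v)}$, and \eqref{eq:choose} holds everywhere.

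If $X\models p_t\wedge p_{t'}$ with $t\ne t'$, then $X$ fits two pairs whose first components differ at some position $i$. No member of $X$ can then have $s$ false and address $i$. Hence $X\models\Miss(\neg s;\bar a)$, which proves \eqref{eq:uniqp}. The argument for \eqref{eq:uniqq} is symmetric.

Thus $S\models\Gamma$. Since $S$ contains every assignment, it refutes $\Miss(\top;\bar a,s,b)$.
\end{proof}

\begin{lemma}\label{lem:no}
If $\varphi\notin\KP$, then a tiling exists.
\end{lemma}
\begin{proof}
By Th.~\ref{thm:frames}, there is a model on a principal frame with a world $x$ that satisfies $\Gamma$ and refutes $\Miss(\top;\bar a,s,b)$. By Lem.~\ref{lem:team}, $\team_Z(x)$ contains every assignment to $Z$.

For a non-empty set $X$ of assignments, let $w(X)=x|E$, where $E$ consists of all worlds in $\max(x)$ whose assignment to $Z$ lies in $X$. Then $\team_Z(w(X))=X$ and $w(X)\models\Gamma$. Because $x|E$ is a least element,
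\begin{equation}\label{eq:mono}
\emptyset\ne Y\subseteq X\quad\text{implies}\quad w(X)\le w(Y).
\end{equation}

For a cell $u$ and a bit $c$, let $X^c_u$ contain, for each address $i$, the one assignment with address $i$ in which $s$ has value $c$ and $b$ has value $u_i$. The set $X^0_u$ has every address, so $w(X^0_u)$ refutes $\Miss(\neg s;\bar a)$. By \eqref{eq:uniqp}, at most one $p_t$ is true there. Likewise, by \eqref{eq:uniqq}, at most one $q_t$ is true at $w(X^1_u)$.

Let $(u,v)\in R_d$. The set $X^0_u\cup X^1_v$ fits $(u,v)$, so $w(X^0_u\cup X^1_v)\models G_d$ by \eqref{eq:fit} and Lem.~\ref{lem:team}. By \eqref{eq:choose}, this world satisfies $p_t\wedge q_{t'}$ for some $(t,t')\in T_d$. By \eqref{eq:mono} and persistence,
\begin{equation}\label{eq:pass}
w(X^0_u)\models p_t\quad\text{and}\quad w(X^1_v)\models q_{t'}.
\end{equation}

Apply \eqref{eq:pass} to the equality constraint. For every cell $u$ it gives a tile $\tau(u)$ such that $p_{\tau(u)}$ is true at $w(X^0_u)$ and $q_{\tau(u)}$ is true at $w(X^1_u)$. For an arbitrary $d$, the uniqueness shown above forces $t=\tau(u)$ and $t'=\tau(v)$ in \eqref{eq:pass}. So $(\tau(u),\tau(v))\in T_d$, and $\tau$ is a tiling.
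\end{proof}

\begin{theorem}\label{thm:lowkp}
Every logic between $\KP$ and $\ML$ is co-2NEXP-hard.
\end{theorem}
\begin{proof}
For such a logic $L$, Lem.~\ref{lem:yes} and Lem.~\ref{lem:no} show that $\varphi\notin L$ iff a tiling exists. Lem.~\ref{lem:sharing} turns the circuit for $\varphi$ into a formula of polynomial size.
\end{proof}

We can now state the classification announced in Fig.~\ref{fig:main}.

\begin{theorem}\label{thm:main}
Theoremhood is co-NEXP-complete for each $\ND_k$ with $2\le k<\omega$, AEXP(poly)-complete for $\ND$, and co-2NEXP-complete for $\KP$.
\end{theorem}
\begin{proof}
The upper bounds are Th.~\ref{thm:upper}. The lower bounds are Th.~\ref{thm:lownd2}, Th.~\ref{thm:lownd} and Th.~\ref{thm:lowkp}.
\end{proof}

\begin{corollary}
$\KP$ is not in NEXP, and hence not in PSPACE. In particular, it has no polynomial-time reduction to $\IPC$. Moreover, no proof system for $\KP$ with polynomial-time checkable proofs has proofs of size $2^{\mathrm{poly}(|\varphi|)}$ for all theorems $\varphi$.
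\end{corollary}
\begin{proof}
Suppose that $\KP$ is in NEXP. Then
\[
\text{co-2NEXP}\subseteq\text{NEXP}\subseteq\text{2EXP}\subseteq\text{co-2NEXP},
\]
where 2EXP is deterministic doubly exponential time. All these classes then coincide and are closed under complement. So $\text{2NEXP}=\text{NEXP}$, contrary to the nondeterministic time hierarchy theorem~\cite{SFM}. A reduction to $\IPC$ would put $\KP$ in PSPACE, and a proof system as described would put it in NEXP.
\end{proof}

\section*{Concluding remark}

The size of countermodels, a classical topic~\cite[Ch.~18]{CZ}, does not by itself determine the complexity of these logics. An $\omega$-rich model refuting $\Miss(\top;z_1,\dots,z_j)$ has at least $2^j$ maximal worlds, and hence at least $2^{2^j}-1$ worlds. So both $\ND$ and $\KP$ need doubly exponential countermodels. Nevertheless $\ND$ lies in EXPSPACE, because its cloud can be explored one branch at a time. In $\KP$, the choices made across an orbit must agree with one another, and this makes the logic co-2NEXP-hard. For other logics between $\KP$ and $\ML$ we have proved only the lower bound. It would be interesting to know which of them admit constructions from orbits of the same size.

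\begin{thebibliography}{99}

\bibitem{BGG} E.~B\"orger, E.~Gr\"adel and Y.~Gurevich, \emph{The Classical Decision Problem}, Springer, 1997.

\bibitem{CZ} A.~Chagrov and M.~Zakharyaschev, \emph{Modal Logic}, Oxford University Press, 1997.

\bibitem{CR} I.~Ciardelli and F.~Roelofsen, Inquisitive logic, \emph{Journal of Philosophical Logic} 40 (2011), 55--94.

\bibitem{Gabbay} D.~M.~Gabbay, The decidability of the Kreisel--Putnam system, \emph{Journal of Symbolic Logic} 35 (1970), 431--437.

\bibitem{HKLV} M.~Hannula, J.~Kontinen, M.~L\"uck and J.~Virtema, On quantified propositional logics and the exponential time hierarchy, in: \emph{Proceedings of GandALF 2016}, EPTCS 226.

\bibitem{HKVV} M.~Hannula, J.~Kontinen, J.~Virtema and H.~Vollmer, Complexity of propositional logics in team semantic, \emph{ACM Transactions on Computational Logic} 19 (2018).

\bibitem{KP} G.~Kreisel and H.~Putnam, Eine Unableitbarkeitsbeweismethode f\"ur den intuitionistischen Aussagenkalk\"ul, \emph{Archiv f\"ur mathematische Logik und Grundlagenforschung} 3 (1957), 74--78.

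\bibitem{Lueck} M.~L\"uck, Complete problems of propositional logic for the exponential hierarchy, arXiv:1602.03050, 2016.

\bibitem{Maksimova} L.~L.~Maksimova, On maximal intermediate logics with the disjunction property, \emph{Studia Logica} 45 (1986), 69--75.

\bibitem{Medvedev} Yu.~T.~Medvedev, Finite problems, \emph{Soviet Mathematics Doklady} 3 (1962), 227--230.

\bibitem{PRA} G.~Peterson, J.~Reif and S.~Azhar, Lower bounds for multiplayer noncooperative games of incomplete information, \emph{Computers \& Mathematics with Applications} 41 (2001), 957--992.

\bibitem{Roz} D.~Rozplokhas, LEGO-like small model constructions for \AA qvist's logics, arXiv:2404.18205, 2024.

\bibitem{SFM} J.~I.~Seiferas, M.~J.~Fischer and A.~R.~Meyer, Separating nondeterministic time complexity classes, \emph{Journal of the ACM} 25 (1978), 146--167.

\bibitem{Statman} R.~Statman, Intuitionistic propositional logic is polynomial-space complete, \emph{Theoretical Computer Science} 9 (1979), 67--72.

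\bibitem{vEB} P.~van Emde Boas, The convenience of tilings, in: \emph{Complexity, Logic, and Recursion Theory}, Marcel Dekker, 1997, 331--363.

\bibitem{Virtema} J.~Virtema, Complexity of validity for propositional dependence logics, \emph{Information and Computation} 253 (2017), 224--236.

\bibitem{YV} F.~Yang and J.~V\"a\"an\"anen, Propositional logics of dependence, \emph{Annals of Pure and Applied Logic} 167 (2016), 557--589.

\end{thebibliography}

\end{document}
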